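\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\ks}{\overline{k}^{\sigma}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Conics and the rank of elliptic curves]
{Conics and the rank of elliptic curves over fixed fields of Galois automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G05}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over a global field $k$ of characteristic
different from $2$, and let $\sigma$ be any $k$-automorphism of a separable
closure of $k$. We give a short proof that $E$ has infinite rank over the
fixed field of $\sigma$. This contains the theorems of Breuer and Im on
modular elliptic curves over function fields and over totally real fields.
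The points come from a single conic, through an identity of Shallue and van de
Woestijne. The only arithmetic tools are Hilbert's irreducibility theorem and
the basic properties of heights on the projective line.
\end{abstract}

\maketitle

\section{Introduction}

For a field $k$ with separable closure $\overline{k}$, write
$G_k=\Gal(\overline{k}/k)$, and write $\ks$ for the field fixed by an element
$\sigma\in G_k$. Our subject is a problem posed by Larsen \cite{larsen}.

\medskip
\noindent{\bf Conjecture.} If $k$ is infinite and finitely generated, then
$E(\ks)$ has infinite rank for all elliptic curves $E/k$ and all
$\sigma\in G_k$.
\medskip

Larsen treated the elements $\sigma$ of an open subgroup of $G_k$, in
characteristic different from $2$. Im \cite{im,im2,im3} treated all $\sigma$
for curves over number fields having suitable rational points, and for all
curves over $\bbq$. Using Heegner points over towers of ring class fields,
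Breuer and Im \cite[Theorems 3.2 and 4.1]{BI} then proved the conjecture when
\begin{enumerate}
\item $k$ is a global function field of odd characteristic and $E$ has a place
of split multiplicative reduction, or
\item $k$ is a totally real number field, $E$ is parametrized by a suitable
Shimura curve, and either $[k:\bbq]$ is odd or $E$ has non-trivial conductor.
\end{enumerate}

Im and Larsen have since gone further by other methods. Their paper
\cite{IL1} covers all non-trivial abelian varieties in characteristic
different from $2$, and so includes both cases. It constructs covers of the
line with large alternating Galois group, by means of Riemann--Roch, an
analysis of ramification and a theorem of Babai on primitive permutation
groups, and it descends to $\ks$ by taking traces. In \cite{IL2} they use the
Hales--Jewett theorem to handle finitely many automorphisms at once, for
elliptic curves with rational $2$-torsion. In \cite{IL3} they remove the
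condition on $2$-torsion in characteristic $0$, using traces, the Chebotarev
density theorem and a structure theorem for Mordell--Weil groups over infinite
extensions.

In this paper we give an elementary proof of the conjecture for every global
field of characteristic different from $2$ (Theorem~\ref{main}). One argument
covers both cases of \cite{BI}, with no hypothesis on modularity, reduction or
rational points. Writing $E$ as $y^2=f(x)$, we proceed in two steps.
\begin{enumerate}
\item Either almost all values of $f$ on $\ks$ are squares, or a non-square
value provides a conic with a point over $\ks$. In both cases we obtain three
non-constant rational functions, one of which gives the $x$-coordinate of a
point of $E(\ks)$ at almost every argument.
\item Hilbert's irreducibility theorem lets us choose the argument so that this
point is independent of any finite set of points already found.
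\end{enumerate}

The conic and the identity in the first step are due to Shallue and van de
Woestijne \cite{SW}, who used them, following work of Ska\l ba \cite{Sk}, to
construct points on elliptic curves over finite fields. The principle that
$\sigma$ fixes one of the three quadratic subfields of a biquadratic extension
was brought to the present problem in \cite{larsen} and \cite{im2}. The
statement of Proposition~\ref{three} has the same shape as
\cite[Proposition 2]{IL2}, where $f$ must split, and the second step is the
usual independence argument found in those papers. Our contribution is the
observation that the conic of \cite{SW} has a point over $\ks$ whenever one is
needed. The whole construction therefore takes place inside $\ks$, and no
descent is required.

\section{Square values of cubic polynomials over fixed fields}

In this section $k$ is a global field of characteristic different from $2$. We
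fix $\sigma\in G_k$ and put $K=\ks$. We count $0$ as a square. An element
$\alpha\in K$ is a non-square exactly when $\sigma$ sends $\sqrt{\alpha}$ to
$-\sqrt{\alpha}\neq\sqrt{\alpha}$. Hence
\[
\text{the product or quotient of two non-squares of $K$ is a square in $K$.}
\tag{$*$}
\]
Let $f(x)=x^3+ax^2+bx+c\in K[x]$ have distinct roots, and put $\delta=a^2/4-b$.
We begin with the identity of \cite{SW}, in the form we shall use.

\begin{lem}\label{identity}
Suppose that $v,w\in K$ satisfy $v^2+cw^2=\delta$ and $w\neq0$. Put
\[
x_1=-\frac a2+v,\qquad x_2=-\frac a2-v,\qquad x_3=\frac1{w^2}.
\]
Then $f(x_1)f(x_2)=(cw^3)^2f(x_3)$.
\end{lem}

\begin{proof}
Since $x_1+x_2=-a$ and $x_1x_2=a^2/4-v^2=b+cw^2$, a comparison of coefficients
gives
\[
f(x)=x(x-x_1)(x-x_2)+cw^2(x_3-x).
\]
Thus $f(x_i)=cw^2(x_3-x_i)$ for $i=1,2$, while
$f(x_3)=w^{-2}(x_3-x_1)(x_3-x_2)$.
\end{proof}

The next proposition supplies all the points needed for Theorem~\ref{main}.

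\begin{prop}\label{three}
There are non-constant functions $x_1,x_2,x_3\in K(t)$ such that, for all but
finitely many $t_0\in K$, at least one of the three values $f(x_i(t_0))$ is a
square in $K$.
\end{prop}

\begin{proof}
The statement is unaffected if we replace $f(x)$ by $f(x+u)$ with $u\in K$.
This replaces $c$ by $f(u)$, and $\delta$ by
\[
\delta(u)=\tfrac14(a^2-4b-2au-3u^2).
\]
The polynomial $\delta(u)$ is not identically zero, since otherwise the
characteristic would be $3$ and $f=x^3+c$ would have a triple root. So if
$f(u)$ is a square in $K$ for every $u\in K$ with $\delta(u)\neq0$, we can take
$x_1=x_2=x_3=t$.

Otherwise, after a translation, $c$ is a non-square in $K$ and $\delta\neq0$.
By $(*)$, either $\delta=r^2$ or $\delta=cr^2$ for some $r\in K^\times$. The
conic $v^2+cw^2=\delta$ is then parametrized over $K$ by
\[
(v,w)=\left(\frac{r(t^2-c)}{t^2+c},\ \frac{2rt}{t^2+c}\right)
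\quad\text{or}\quad
(v,w)=\left(\frac{2crt}{t^2+c},\ \frac{r(t^2-c)}{t^2+c}\right),
\]
respectively. Both $v$ and $w$ are non-constant, so the formulas of
Lemma~\ref{identity} define non-constant functions $x_1,x_2,x_3\in K(t)$. Let
$t_0\in K$ with $t_0^2\notin\{0,c,-c\}$, so that $v(t_0)$ and $w(t_0)$ are
defined and $w(t_0)\ne0$. If $f(x_1(t_0))$ and $f(x_2(t_0))$ are both
non-squares, then their product is a square by $(*)$, and so $f(x_3(t_0))$ is a
square by Lemma~\ref{identity}.
\end{proof}

\section{Infinite rank in characteristic different from $2$}

We now deduce the main theorem. We use two classical facts about a global field
$L$ of characteristic different from $2$.
\begin{enumerate}
\item[(A)] \emph{Hilbert's irreducibility theorem} \cite[Chapter 9]{lang}. If
$g_1,\ldots,g_m\in L(t)$ are non-squares in $L(t)$, then there are infinitely
many $t_0\in L$ for which all the $g_i(t_0)$ are defined and are non-squares in
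$L$.
\item[(B)] \emph{Heights} \cite[Chapters 3 and 4]{lang}. Let $h$ be the
logarithmic height on $\bbp^1(L)$. Every subset of $\bbp^1(L)$ on which $h$ is
bounded is finite. For each $\varphi\in L(x)$ of degree $d\geq1$ there is a
constant $C$ such that $h(\varphi(z))\geq d\,h(z)-C$ for all $z\in\bbp^1(L)$.
\end{enumerate}
To avoid torsion points we need the following lemma, which is proved by
Northcott's argument \cite{north}.

\begin{lem}\label{torsion}
Let $E\colon y^2=f(x)$ be an elliptic curve in Weierstrass form over $L$. Only
finitely many elements of $L$ are $x$-coordinates of torsion points of
$E(\overline{L})$.
\end{lem}

\begin{proof}
The duplication formula reads $x(2P)=\varphi(x(P))$, where $\varphi\in L(x)$
has degree $4$. Let $C$ be the corresponding constant in (B). If $P$ is a
torsion point with $x(P)\in L$, then $\{x(2^nP)\mid n\geq0\}$ is a finite subset
of $\bbp^1(L)$ which $\varphi$ maps into itself. The largest height $H$ of an
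element of this set satisfies $H\geq4H-C$. Hence $h(x(P))\leq H\leq C/3$, which
leaves finitely many possibilities for $x(P)$.
\end{proof}

\begin{thm}\label{main}
Let $k$ be a number field or a global function field of odd characteristic.
Then $E(\ks)$ has infinite rank for every elliptic curve $E/k$ and every
$\sigma\in G_k$.
\end{thm}

\begin{proof}
Write $E$ as $y^2=f(x)$, where $f\in k[x]$ is a monic cubic with distinct
roots. Put $K=\ks$, and take $x_1,x_2,x_3\in K(t)$ as in
Proposition~\ref{three}. Given linearly independent points
$P_1,\ldots,P_n\in E(K)$, with $n\geq0$, it suffices to find one more.

Let $L\subset K$ be a finite extension of $k$ containing the coordinates of the
$P_j$ and the coefficients of the $x_i$. No $f(x_i(t))$ is a square in $L(t)$.
Indeed, as $x_i$ is non-constant, a square root would embed the genus one field
$L(E)$ in $L(t)$, contrary to L\"uroth's theorem. By (A), there are infinitely
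many $t_0\in L$ such that
\begin{enumerate}
\item all three $f(x_i(t_0))$ are non-squares in $L$.
\end{enumerate}
Each $x_i$ takes any given value only finitely often. So, by
Lemma~\ref{torsion} and Proposition~\ref{three}, all but finitely many of these
$t_0$ also have the properties that
\begin{enumerate}
\setcounter{enumi}{1}
\item no $x_i(t_0)$ is the $x$-coordinate of a torsion point, and
\item some $f(x_i(t_0))$ is a square in $K$.
\end{enumerate}
Fix such a $t_0$ and an index $i$ as in (3), and let
\[
P=\Bigl(x_i(t_0),\sqrt{f(x_i(t_0))}\Bigr)\in E(K).
\]
By (1), some $\tau\in\Gal(\overline{k}/L)$ changes the sign of this square
root. Thus $\tau(P)=-P$, whereas $\tau$ fixes each $P_j$. Applying $\tau$ to an
integer relation
\[
mP=m_1P_1+\cdots+m_nP_n
\]
and subtracting, we get $2mP=O$. Then $m=0$ by (2), and hence every $m_j$ is
$0$. So $P_1,\ldots,P_n,P$ are linearly independent, and the theorem follows by
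induction on $n$.
\end{proof}

\end{document}
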